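# Sharp norm resolvent approximation of relativistic δ-shell interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mas and Pizzichillo proved that Dirac operators with small potentials squeezed onto a $C^2$ surface converge to δ-shell operators in the strong resolvent sense. For their potentials, with no restriction on size or sign, we determine exactly when the convergence holds in norm. The criterion is a scalar ODE condition and does not depend on the surface. When it holds, the rate is exactly $\varepsilon^{1/2}$. A corrector improves the rate to $\varepsilon$, and the spectra converge locally at rate $\varepsilon$. For potentials of one sign above the threshold, every energy in the gap is a limit of eigenvalues. The results extend to all dimensions $n\ge2$ and to potentials that vary along the surface.

## 1. Setting and previous results

Let $n\ge2$, and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian matrices with square $I$. Put $\alpha_\xi=\sum\xi_j\alpha_j$ and $D=-i\alpha\cdot\nabla+m\beta$, with $m\ge0$. Matrices carry the operator norm.

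Let $\Omega\subset\mathbb R^n$ be open, with nonempty, uniformly $C^2$ boundary $\Sigma$ and outer normal $\nu$. This means that, in a ball of fixed radius about each $p\in\Sigma$ and in suitable orthonormal coordinates centred at $p$, we have $\Omega=\{x_n<\zeta(x')\}$. Here $\zeta\in C^2$, $\zeta(0)=0$, $\nabla\zeta(0)=0$, and $\nabla^2\zeta$ is bounded independently of $p$. Every bounded $C^2$ domain qualifies. For small $\delta$, the points of $\Sigma_\delta=\{\operatorname{dist}(\cdot,\Sigma)<\delta\}$ are uniquely written as $y+t\nu(y)$ with $y\in\Sigma$ and $|t|<\delta$.

A *profile* is a measurable Hermitian matrix function $Q(y,s)$ on $\Sigma\times\mathbb R$ that vanishes for $|s|>1$ and satisfies, for some $M\ge1$,
$$|Q(y,s)|\le M,\qquad |Q(y,s)-Q(y',s)|\le M|y-y'|.$$
Set $Q_\varepsilon(y+t\nu(y))=\varepsilon^{-1}Q(y,t/\varepsilon)$ in $\Sigma_\varepsilon$, and $Q_\varepsilon=0$ elsewhere. The operator
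$$H_\varepsilon=D+Q_\varepsilon$$
is self-adjoint on $H^1(\mathbb R^n)$.

Define $U$ and $T$ by
$$\partial_sU=-i\alpha_{\nu(y)}Q(y,s)U,\qquad U(y,-1)=I,\qquad T(y)=U(y,1). \tag{1}$$
Let $H_0$ be the closure of $D$, acting separately on the two sides of $\Sigma$, on
$$\mathcal D=\{u\in H^1(\mathbb R^n\setminus\Sigma):\ u_{\rm out}=Tu_{\rm in}\text{ on }\Sigma\}.$$
If $T+I$ is invertible, this is the δ-shell operator $D+\widetilde Q\delta_\Sigma$ with $\widetilde Q=2i\alpha_\nu(T-I)(T+I)^{-1}$. For $Q=V(s)$ one gets $\widetilde Q=2\tan(\frac12\int V)$, and the values $\pm2$ are called critical. For $Q=S(s)\beta$ one gets $\widetilde Q=2\tanh(\frac12\int S)\beta$.

For $\lambda\notin\mathbb R$ and $\varepsilon\geq0$, write $R_\varepsilon=R_\varepsilon(\lambda)=(H_\varepsilon-\lambda)^{-1}$. The best previous results known to me are the following.

* Mas and Pizzichillo [MP] proved that $R_\varepsilon\to R_0$ strongly when $n=3$, $\Sigma$ is compact, and $Q=V(s)$ or $S(s)\beta$ is sufficiently small.
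* Cassano, Lotoreichik, Mas and Tušek [CLMT] ($n=2$) and Zreik [Z] ($n=3$, noncritical limits) removed the smallness assumption for strong convergence on smooth compact $\Sigma$.
* Behrndt, Holzmann and Stelzer-Landauer proved $\|R_\varepsilon-R_0\|\le C_r\varepsilon^{1/2-r}$ for $0<r<\frac12$ and $n=2,3$, in two cases. The first is $Q=W(y)q(s)$ under an implicit smallness condition [BHS1]. The second [BHS2] is
$$Q=(\eta(y)+\tau(y)\beta)\,q(s),\qquad q\ge0,\quad \textstyle\int q=1, \tag{2}$$
with $\eta,\tau\in C^1_b$ and $\sup(\eta^2-\tau^2)<\pi^2/4$. They showed that this constant is sharp by counterexamples with constant $\eta,\tau$: compact $\Sigma$ with a critical limit, and the straight line in $\mathbb R^2$.

These results do not decide norm convergence for large sign-changing profiles, or for large profiles with noncritical limit on general surfaces. They also do not give the optimal rate.

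## 2. New results

We start with an extension of the known strong convergence theorems. It covers all matrix profiles and all critical couplings.

**Theorem 1.** *For every profile, $H_0$ is self-adjoint and $R_\varepsilon\to R_0$ strongly.*

The main results concern norm convergence. For $y\in\Sigma$ and a tangent vector $\xi=k\omega$ at $y$, with $k\ge0$ and $|\omega|=1$, put
$$L_{y,\xi}=-i\alpha_\nu\partial_s+\alpha_\xi+Q(y,s),\qquad \Gamma=-i\alpha_\nu\alpha_\omega,\qquad P_\pm=\tfrac12(I\pm\Gamma).$$
The matrix $\Gamma$ is a Hermitian involution, and $L_{y,\xi}\phi=0$ reads
$$\phi'=(k\Gamma-i\alpha_\nu Q)\phi. \tag{3}$$
Let $A(y,\omega,k)$ be the map $\phi(-1)\mapsto P_+\phi(1)$ on $\operatorname{ran}P_+$, where $\phi$ solves (3). Our condition is:

**(N)** $A(y,\omega,k)$ is invertible, with inverse bounded uniformly in $y$, $\omega$ and $0\le k\le2M$.

For $k>0$, invertibility says that $L_{y,\xi}$ has no zero mode in $L^2(\mathbb R)$.

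To define the corrector, let $G(y,s)=I$ for $s<0$ and $G(y,s)=T(y)$ for $s>0$. Put $J=UG^{-1}$, so that $J=I$ for $|s|\ge1$. Let $J_\varepsilon$ be multiplication by $J(y,t/\varepsilon)$ in $\Sigma_\varepsilon$ and by $I$ elsewhere.

**Theorem 2.** *Assume (N). Then $\operatorname{dom}H_0=\mathcal D$, and for small $\varepsilon$:*

*(a) $\|R_\varepsilon-J_\varepsilon R_0J_\varepsilon^*\|\le C\varepsilon$.*

*(b) $c\,\varepsilon^{1/2}\le\|R_\varepsilon-R_0\|\le C\varepsilon^{1/2}$, with $c>0$ unless $Q=0$ almost everywhere.*

*(c) For each fixed $K$, every point of $\operatorname{spec}H_\varepsilon\cap[-K,K]$ lies within $C_K\varepsilon$ of $\operatorname{spec}H_0$. The same holds with $H_\varepsilon$ and $H_0$ interchanged.*

Now let $Q=V(y,s)+S(y,s)\beta$, with $V,S$ real. For $\sigma=\pm1$ and $k\ge0$, solve
$$\theta'=V+\sigma S\cos2\theta-k\sin2\theta,\qquad\theta(-1)=0, \tag{4}$$
and set
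$$\vartheta_\sigma(y,k)=\theta(1),\qquad \Theta=\sup_{\sigma,y,k}|\vartheta_\sigma(y,k)|.$$
We say that norm convergence *fails* if $R_{\varepsilon_j}$ converges in norm along no sequence $\varepsilon_j\to0$.

**Theorem 3.** *Let $Q=V+S\beta$.*

*(a) If $\Theta<\pi/2$, then (N) holds.*

*(b) If $\Theta>\pi/2$, norm convergence fails.*

*(c) Suppose $\Theta=\pi/2=|\vartheta_\sigma(p,k_0)|$ for some $\sigma,p,k_0$. Then norm convergence fails if $k_0=0$, or if $V,S$ are $C^{1,1}$ in $y$, uniformly in $s$.*

*In particular, suppose that $V,S$ do not depend on $y$, as in [MP], or that they are $C^{1,1}$ in $y$ and $\Sigma$ is compact. Then*
$$R_\varepsilon\to R_0\text{ in norm}\iff\Theta<\pi/2.$$

**Corollary 4.** *On every $\Sigma$:*

1. *(N) holds for any matrix profile with $\sup_y\int|Q(y,s)|\,ds<\pi/2$.*
2. *(N) holds for every profile $S(y,s)\beta$.*
3. *For $Q=V(s)$, (N) holds if $\sup_{a<b}|\int_a^bV|<\pi/2$, or if $V$ is odd. Norm convergence fails if $|\int V|\ge\pi/2$. Hence the constant in item 1 is optimal.*
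4. *There is a profile $V(s)$ with $\int V=0$ for which norm convergence fails. Its strong limit is the free Dirac operator.*
5. *For (2) with bounded Lipschitz $\eta,\tau$, (N) holds if $\sup(\eta^2-\tau^2)<\pi^2/4$. Norm convergence fails if $\eta^2-\tau^2\ge\pi^2/4$ at even one point.*

**Theorem 5.** *Let $\Sigma$ be compact, $m>0$, $Q=V+S\beta$ and $\Theta>\pi/2$. Assume that $Q\ge0$ everywhere or $Q\le0$ everywhere. Then every $E\in(-m,m)$ is an eigenvalue of $H_\varepsilon$ for arbitrarily small values of $\varepsilon$.*

Theorem 5 applies, for instance, to every $V(s)\ge0$ with $\int V>\pi/2$. We do not claim that (N) is necessary for general matrix profiles, and we treat $\Theta=\pi/2$ only under the hypotheses of Theorem 3(c).

**Sources of the methods.** The multiplier $J_\varepsilon$ goes back to Hughes [H] and was used for strong convergence in [CLMT, Z]. Localization and Fourier analysis of the flat problem appear in [BHS2]. The self-adjointness proof uses the mollifier method of Friedrichs [F] and Lax and Phillips [LP]. Essential self-adjointness for critical electrostatic shells is due to Behrndt and Holzmann and to Ourmières-Bonafos and Vega; see [OP]. For $Q=V$, equation (3) is a Zakharov–Shabat system. For that ODE, the threshold $\pi/2$, the phase method and the absence of zero modes for odd potentials are known [KS, ELP].

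## 3. Preliminaries and proof of Theorem 1

Write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_1$ for the norm of $H^1(\mathbb R^n\setminus\Sigma)$. Constants never depend on $\varepsilon$. The one-dimensional Sobolev inequality along normals gives
$$\|u\|_{L^2(\Sigma_\delta)}\le C\delta^{1/2}\|u\|_1. \tag{5}$$

Near $p\in\Sigma$ we use the orthonormal coordinates of Section 1, changing the $\alpha_j$ accordingly. Put $y(z)=(z,\zeta(z))$, and introduce $X=(z,t)$ by $x=y(z)+t\nu(y(z))$. This is a $C^1$ change of variables with Jacobian matrix $I+O(|X|)$. Moreover,
$$\nabla_x=\nu\,\partial_t+\sum_{l<n}\big(\mathbf e^l(z)+O(t)\big)\partial_{z_l},\qquad dx=\big(j(z)+O(t)\big)\,dz\,dt. \tag{6}$$
Here $(\mathbf e^l)$ is the tangent basis dual to $(\partial_ly)$, and $j=(1+|\nabla\zeta|^2)^{1/2}$. Both are Lipschitz, and all bounds are uniform in $p$.

For small $\rho>0$ we use a locally finite partition $\sum\chi_i^2=1$ of $\mathbb R^n$. The $\chi_i$ are real and smooth, have supports of diameter at most $\rho$, and satisfy $\sum|\nabla\chi_i|^2\le C\rho^{-2}$.

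By Gronwall's inequality, $U^{\pm1}$ and $J^{\pm1}$ are bounded and Lipschitz in $y$, uniformly in $s$. By (1), $\partial_s(U^*\alpha_\nu U)=0$, so
$$U^*\alpha_\nu U=T^*\alpha_\nu T=J^*\alpha_\nu J=\alpha_\nu. \tag{7}$$

Write $U_\varepsilon=U(y,t/\varepsilon)$ and $G=G(y,t)$. Near $\Sigma$, the condition $u\in\mathcal D$ means that $w=G^{-1}u$ is $H^1$ across $\Sigma$, and then $J_\varepsilon u=U_\varepsilon w$. Thus $J_\varepsilon$ maps $\mathcal D$ bijectively onto $H^1(\mathbb R^n)$.

When $H_\varepsilon$ is applied to $J_\varepsilon u$, the terms of order $\varepsilon^{-1}$ cancel by (1). Hence
$$H_\varepsilon J_\varepsilon u=\begin{cases}-i\sum_j\alpha_jJ_\varepsilon\partial_{x_j}u+O(1)u&\text{in }\Sigma_\varepsilon\setminus\Sigma,\\ Du&\text{outside }\Sigma_\varepsilon.\end{cases} \tag{8}$$
The same cancellation, with the coefficients frozen at $p$, gives in the chart
$$H_\varepsilon U_\varepsilon w=\mathcal F_\varepsilon w+O\big(|X||\nabla w|+|w|\big),\qquad \mathcal F_\varepsilon w:=-i\sum_j\alpha_jU(p,t/\varepsilon)\partial_{X_j}w. \tag{9}$$

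**Proof of Theorem 1.** By Green's formula and (7), $\dot H=D|_{\mathcal D}$ is symmetric. We approximate a given $v\in\operatorname{dom}\dot H^*$ in graph norm by elements of $\mathcal D$.

Smooth cutoffs preserve both domains, and $\chi(\cdot/R)v\to v$ in graph norm if $\chi\in C_c^\infty$ equals $1$ near $0$. So we may assume that $v$ has small support. If the support misses $\Sigma$, then $v\in H^1$ by ellipticity, and $v\in\mathcal D$.

Otherwise use the coordinates $x'$ and $r=x_n-\zeta(x')$. Let $\tilde G=I$ for $r<0$ and $\tilde G=T(y(x'))$ for $r>0$. By (7), on $H^1$ functions supported in the chart,
$$P:=\tilde G^*\dot H\tilde G=-i\,j(x')\alpha_\nu\Big(\partial_r+\sum_{l<n}b_l\partial_l\Big)+O(1).$$
The coefficient $j\alpha_\nu$ is invertible and independent of $r$. The $b_l$ are bounded and Lipschitz in $x'$, uniformly in $r$. So $P$ extends continuously from $L^2$ to $H^{-1}$, locally in the chart. Since $P$ is symmetric, $w=\tilde G^{-1}v$ satisfies $Pw=\tilde G^*\dot H^*v$ in distributions. Hence $P_1w\in L^2$, where $P_1=\partial_r+\sum b_l\partial_l$.

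Let $w_\delta$ be a mollification of $w$ in $x'$ only. Friedrichs' lemma [F] states that the commutator of $b\,\partial_l$ with the mollifier is bounded on $L^2$ by $C\operatorname{Lip}(b)$ and tends strongly to zero. Apply it for each $r$ and use dominated convergence. This gives $P_1w_\delta\to P_1w$ in $L^2$. As $\nabla_{x'}w_\delta\in L^2$, we also get $\partial_rw_\delta\in L^2$. So $\tilde Gw_\delta\in\mathcal D$, and $\tilde Gw_\delta\to v$ in graph norm. Thus $H_0$ is self-adjoint.

For $u\in\mathcal D$, (8) and dominated convergence give
$$J_\varepsilon u\to u,\qquad H_\varepsilon J_\varepsilon u\to H_0u\quad\text{in }L^2. \tag{10}$$
Hence $R_\varepsilon f\to R_0f$ for $f$ in the dense set $(H_0-\lambda)\mathcal D$. Since $\|R_\varepsilon\|\le|\operatorname{Im}\lambda|^{-1}$, this extends to all $f$. ∎

## 4. Proof of Theorem 2

**Lemma 6.** *Under (N), $|\xi|\,\|\phi\|\le C\|L_{y,\xi}\phi\|$ for all $y$, all tangent vectors $\xi$ and all $\phi\in H^1(\mathbb R)$.*

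*Proof.* Let $k=|\xi|$. Since $(-i\alpha_\nu\partial_s+\alpha_\xi)^2=-\partial_s^2+k^2$, we have $\|L_{y,\xi}\phi\|\ge(k-M)\|\phi\|$. This settles $k\ge2M$.

Let $0<k\le2M$ and $g=i\alpha_\nu L_{y,\xi}\phi$, so that $\phi'=(k\Gamma-i\alpha_\nu Q)\phi+g$. For $s\ge1$,
$$P_+\phi(s)=-\int_s^\infty e^{-k(r-s)}P_+g(r)\,dr,$$
$$P_-\phi(s)=e^{-k(s-1)}P_-\phi(1)+\int_1^se^{-k(s-r)}P_-g(r)\,dr.$$
Analogous formulas hold for $s\le-1$, with $P_+$ and $P_-$ interchanged. Therefore
$$|P_+\phi(1)|+|P_-\phi(-1)|\le Ck^{-1/2}\|g\|.$$
Variation of constants on $[-1,1]$ gives
$$P_+\phi(1)=AP_+\phi(-1)+O\big(|P_-\phi(-1)|+\|g\|\big).$$
By (N), $|\phi(-1)|\le Ck^{-1/2}\|g\|$, and the same bound then holds throughout $[-1,1]$. The formulas on the half-lines and Young's inequality now give $\|\phi\|\le Ck^{-1}\|g\|$. ∎

**Lemma 7.** *Under (N), for small $\varepsilon$ and all $u\in\mathcal D$,*
$$\|u\|_1\le C(\|H_\varepsilon J_\varepsilon u\|+\|u\|),\qquad \|u\|_1\le C(\|H_0u\|+\|u\|).$$

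*Proof.* First let $u$ be supported in $B(p,2\rho)$ with $p\in\Sigma$, and put $w=G^{-1}u$. By (1),
$$\mathcal F_\varepsilon w=\big(-i\alpha\cdot\nabla_X+\varepsilon^{-1}Q(p,t/\varepsilon)\big)\big(U(p,t/\varepsilon)w\big).$$
After Fourier transformation in $z$ and the substitution $t=\varepsilon s$, the operator in the first bracket becomes $\varepsilon^{-1}L_{p,\varepsilon\xi}$. Lemma 6 gives $\|\nabla_zw\|\le C\|\mathcal F_\varepsilon w\|$. Solving the definition of $\mathcal F_\varepsilon w$ for $\partial_tw$ gives the same bound for $\partial_tw$. By (9),
$$\|\nabla w\|\le C\|H_\varepsilon J_\varepsilon u\|+C\rho\|\nabla w\|+C\|w\|,$$
with $C$ independent of $p$ and $\rho$. Fix $\rho$ so small that the middle term can be absorbed.

For general $u$ and $\varepsilon<\rho$, apply this estimate to each $\chi_iu$ whose support meets $\Sigma_\rho$. For the others use $\|\nabla(\chi_iu)\|=\|\alpha\cdot\nabla(\chi_iu)\|$. Since $[H_\varepsilon,\chi_i]=-i\alpha\cdot\nabla\chi_i$, summing squares gives the first inequality. The second follows from (10). ∎

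In particular, $\dot H$ is closed, so $\operatorname{dom}H_0=\mathcal D$.

**Lemma 8.** *For $u,w\in\mathcal D$ and $\lambda\in\mathbb C$, put*
$$\mathcal E_\lambda(u,w)=\langle(H_\varepsilon-\lambda)J_\varepsilon u,J_\varepsilon w\rangle-\langle(H_0-\lambda)u,w\rangle.$$
*Then $|\mathcal E_\lambda(u,w)|\le C(1+|\lambda|)\,\varepsilon\,\|u\|_1\|w\|_1$.*

*Proof.* Since $\sum\chi_i\nabla\chi_i=0$, we have $\mathcal E_\lambda(u,w)=\sum_i\mathcal E_\lambda(\chi_iu,\chi_iw)$. So it suffices to work in one chart. By (8),
$$\mathcal E_\lambda(u,w)=\int_{\Sigma_\varepsilon}\Big\langle-i\sum_j(J_\varepsilon^*\alpha_jJ_\varepsilon-\alpha_j)\partial_{x_j}u+O(1+|\lambda|)u,\ w\Big\rangle dx.$$
The term without derivatives is bounded as required by (5).

Insert (6) in the other term. The coefficient of $\partial_tu$ vanishes by (7). The $O(t)$ terms contribute at most $C\varepsilon\|u\|_1\|w\|$. What remains is a sum of integrals
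$$\int_{-\varepsilon}^{\varepsilon}\int\langle b(z,t/\varepsilon)\partial_{z_l}u,w\rangle\,dz\,dt,$$
with $b$ uniformly bounded and Lipschitz in $z$. Such functions are bounded multipliers of $H^{1/2}(\mathbb R^{n-1})$. The inner integral is therefore at most $C\|u(\cdot,t)\|_{H^{1/2}}\|w(\cdot,t)\|_{H^{1/2}}$. By the trace theorem this is at most $C\|u\|_1\|w\|_1$. ∎

**Proof of (a).** Given $f,g\in L^2$, put $u=J_\varepsilon^{-1}R_\varepsilon(\lambda)f$ and $w=R_0(\bar\lambda)J_\varepsilon^*g$. By Lemma 7, $\|u\|_1\le C\|f\|$ and $\|w\|_1\le C\|g\|$. Also
$$\mathcal E_\lambda(u,w)=\langle(J_\varepsilon R_0J_\varepsilon^*-R_\varepsilon)f,g\rangle.$$
Now apply Lemma 8.

**Proof of (b).** By (a),
$$R_\varepsilon-R_0=(J_\varepsilon-I)R_0+J_\varepsilon R_0(J_\varepsilon^*-I)+O(\varepsilon). \tag{11}$$
By (5), Lemma 7 and duality, $1_{\Sigma_\varepsilon}R_0$ and $R_01_{\Sigma_\varepsilon}$ have norm $O(\varepsilon^{1/2})$. This gives the upper bound.

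For the lower bound, take $u=\chi G\mathbf c\in\mathcal D$, where $\mathbf c$ is a constant vector and $\chi$ is a smooth cutoff in a chart. Put $f=(H_0-\lambda)u$. The second term of (11), applied to $f$, has norm at most $C\varepsilon^{1/2}\|f\|_{L^2(\Sigma_\varepsilon)}=o(\varepsilon^{1/2})$. Hence
$$\varepsilon^{-1}\|(R_\varepsilon-R_0)f\|^2\to\int_\Sigma\int_{-1}^1|\chi(y)|^2\,|(U-G)(y,s)\mathbf c|^2\,ds\,dy.$$
If this limit vanishes for all $\chi$ and $\mathbf c$, then $U=G$, and (1) gives $Q=0$ almost everywhere.

**Proof of (c).** Let $E\in\operatorname{spec}H_\varepsilon\cap[-K,K]$ have distance $d>0$ from $\operatorname{spec}H_0$. Choose $u_j\in\mathcal D$ with $\|u_j\|=1$ and $(H_\varepsilon-E)J_\varepsilon u_j\to0$. Put $w_j=(H_0-E)^{-1}u_j$. For large $j$, Lemma 7 gives $\|u_j\|_1\le C_K$ and $\|w_j\|_1\le C_K(1+d^{-1})$.

Since $\mathcal E_E(u_j,w_j)\to-1$, Lemma 8 yields $1\le C_K\varepsilon(1+d^{-1})$. Thus $d\le2C_K\varepsilon$ for small $\varepsilon$.

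For the converse, take unit vectors $u_j$ with $(H_0-E)u_j\to0$, and put $w_j=J_\varepsilon^{-1}(H_\varepsilon-E)^{-1}J_\varepsilon u_j$. Then $\mathcal E_E(u_j,w_j)=\|J_\varepsilon u_j\|^2+o(1)$ is bounded away from zero, and the same argument applies. ∎

## 5. The phase criterion

Let $Q=V+S\beta$. The matrices $\beta$ and $\Gamma$ commute, and both anticommute with $\alpha_\nu$. Suppose that $\mathbf c\neq0$, $\Gamma\mathbf c=\mathbf c$ and $\beta\mathbf c=\sigma\mathbf c$, and put $\tilde{\mathbf c}=-i\alpha_\nu\mathbf c$. Then $\phi=\varphi_1\mathbf c+\varphi_2\tilde{\mathbf c}$ solves (3) exactly when
$$\varphi_1'=k\varphi_1-(V-\sigma S)\varphi_2,\qquad\varphi_2'=(V+\sigma S)\varphi_1-k\varphi_2. \tag{12}$$

Let $\varphi(y,k;s)$ be the solution with $\varphi(-1)=(1,0)$, and set $a_\sigma(y,k)=\varphi_1(y,k;1)$. Then $A$ is multiplication by $a_\sigma$ on $\operatorname{ran}P_+\cap\ker(\beta-\sigma)$. The function $a_\sigma$ is entire in $k$. It and its $k$-derivatives are Lipschitz in $y$, locally uniformly in $k$.

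Writing $\varphi=|\varphi|(\cos\theta,\sin\theta)$ in (12) gives (4). Hence
$$a_\sigma=|\varphi(1)|\cos\vartheta_\sigma. \tag{13}$$
Since $|\varphi(1)|\ge c>0$ for $k\le2M$, this proves **Theorem 3(a)**.

If $k\ge\sup|V|$, the constants $\pi/4$ and $-\pi/4$ are a supersolution and a subsolution of (4). So
$$|\vartheta_\sigma(y,k)|\le\pi/4\quad\text{for }k\ge\sup|V|,\text{ and in particular for }k\ge M. \tag{14}$$
Consequently, if $\Theta=\pi/2$, the supremum is attained whenever $\Sigma$ is compact or $Q$ is independent of $y$. The last assertion of Theorem 3 therefore follows from (a), (b) and (c). Parts (b) and (c) are proved in Section 6.

**Proof of Corollary 4.**

*Item 1.* Let $\phi$ solve (3) with $0\neq\phi(-1)\in\operatorname{ran}P_+$. Put $p_\pm=|P_\pm\phi|$ and $F=-i\alpha_\nu Q\phi$. Almost everywhere,
$$p_+'\ge kp_+-|P_+F|,\qquad p_-'\le-kp_-+|P_-F|.$$
So the polar angle $\psi\in[0,\pi/2]$ of $(p_+,p_-)$ satisfies
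$$\psi'\le\frac{p_+|P_-F|+p_-|P_+F|}{|\phi|^2}\le|Q|.$$
Thus $|A\phi(-1)|\ge\cos(\int|Q|\,ds)\,|\phi(1)|\ge c|\phi(-1)|$ for $k\le2M$.

*Item 2.* Here $V=0$, so (14) gives $\Theta\le\pi/4$.

*Item 3.* Let $\mu=\sup_{a<b}|\int_a^bV|<\pi/2$. Suppose that $|\theta|$ first reaches a level $\mu'\in(\mu,\pi/2)$ at $b$. Let $a$ be the last zero of $\theta$ before $b$. On $(a,b)$ the term $-k\sin2\theta$ does not increase $|\theta|$, so $\mu'\le|\int_a^bV|$. This is a contradiction, and hence $\Theta\le\mu$.

Let $V$ be odd, and suppose $\theta(1)=\pm\pi/2$. Then $\theta(-s)-\theta(1)$ also solves (4), so it equals $\theta(s)$. Setting $s=0$ gives a contradiction. Continuity in $k$ and (14) now give $\Theta<\pi/2$.

Finally, $\vartheta_\sigma(y,0)=\int V$. So Theorem 3(b) or (c) applies when $|\int V|\ge\pi/2$.

*Item 4.* Take
$$V=\frac{\pi}{3\delta}\big(1_{[-\delta,\delta]}-1_{[-1,-1+\delta]}-1_{[1-\delta,1]}\big).$$
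For fixed $k$ and $\delta\to0$, the evolution (4) tends to three jumps, of sizes $-\pi/3$, $2\pi/3$ and $-\pi/3$. They are separated by the time-one flow of $\theta'=-k\sin2\theta$. As $k\to\infty$, this flow contracts $(-\pi/2,\pi/2)$ to $0$ and $(\pi/2,3\pi/2)$ to $\pi$, locally uniformly. Hence $\lim_{k\to\infty}\lim_{\delta\to0}\theta(1)=2\pi/3$, and $\Theta>\pi/2$ for small $\delta$.

*Item 5.* Put $d=\eta^2-\tau^2$, and write $\theta_k$ for the solution of (4). For $k=0$, (12) gives $\varphi_1(s)=\cos(\sqrt d\int_{-1}^sq)$.

If $\sup d<\pi^2/4$, then $\varphi_1\ge c>0$, so $|\theta_0|\le\pi/2-c'$ on $[-1,1]$. When $\eta+\sigma\tau\ge0$, zero is a subsolution of (4) and $\theta_0$ is a supersolution. So $0\le\theta_k\le\theta_0$. Otherwise the inequalities are reversed. Thus $\Theta<\pi/2$.

If $d(p)\ge\pi^2/4$, then $|\eta(p)|>|\tau(p)|$, so $\theta_0$ is monotone. Also $\varphi_1$ vanishes somewhere in $[-1,1]$. Hence $|\vartheta_\sigma(p,0)|\ge\pi/2$, and Theorem 3(b) or (c) applies. ∎

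## 6. Failure of norm convergence

We construct states of bounded energy that concentrate on $\Sigma$.

**Lemma 9.** *Suppose that for all small $\varepsilon$ there are $v_\varepsilon\in H^1(\mathbb R^n)$ with*
$$\|v_\varepsilon\|+\|H_\varepsilon v_\varepsilon\|\le C,\qquad\|v_\varepsilon\|_{L^2(\Sigma_{\delta_\varepsilon})}\ge c>0,\qquad\delta_\varepsilon\to0.$$
*Then norm convergence fails.*

*Proof.* Put $f_\varepsilon=(H_\varepsilon-\lambda)v_\varepsilon$, so that $\|f_\varepsilon\|\le C'$. For fixed $\varepsilon'>0$, the family $R_{\varepsilon'}f_\varepsilon$ is bounded in $H^1$. By (5), its norm on $\Sigma_{\delta_\varepsilon}$ tends to zero. Hence $\liminf_{\varepsilon\to0}\|R_\varepsilon-R_{\varepsilon'}\|\ge c/C'$ for every $\varepsilon'$. So no sequence $R_{\varepsilon_j}$ with $\varepsilon_j\to0$ is Cauchy. ∎

In each case below we have $a_\sigma(p,k_0)=0$ for some $\sigma,p,k_0$. The space $\ker(\beta-\sigma)$ is nonzero and $\Gamma$-invariant, and $\Gamma$ is odd in $\omega$. So we can choose the first coordinate vector $e_1$ at $p$ and a unit vector $\mathbf c_0$ with $\beta\mathbf c_0=\sigma\mathbf c_0$ and $\Gamma(p,e_1)\mathbf c_0=\mathbf c_0$. Put
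$$\mathbf c(y,\omega)=P_+(y,\omega)\mathbf c_0.$$
This vector satisfies $\Gamma\mathbf c=\mathbf c$ and $\beta\mathbf c=\sigma\mathbf c$.

### 6.1 Theorem 3(c) with $k_0=0$

Here $P_+(p,\omega)T(p)\mathbf c(p,\omega)=0$ for all $\omega$. Choose $0\ne\gamma\in C_c^\infty(\mathbb R^{n-1})$ supported near $e_1$, and set
$$w_0(z,t)=\int e^{iz\cdot\xi-|\xi||t|}\gamma(\xi)\,\mathbf c(p,\xi/|\xi|)\,d\xi.$$
This function is continuous and nonzero. It decays rapidly, together with its gradient. The identities $(I-\Gamma)\mathbf c=0$ and $(I+\Gamma)T(p)\mathbf c=0$ give
$$\sum_j\alpha_jG(p,t)\partial_{X_j}w_0=0\qquad(t\ne0). \tag{15}$$

Let $\kappa=\varepsilon^{-1/3}$, and let $\chi$ be a cutoff in the chart that equals $1$ near $0$. Put $w=\chi(X)\kappa^{n/2}w_0(\kappa X)$ and $v_\varepsilon=U_\varepsilon w$.

The error term in (9) is bounded in $L^2$, by scaling. For $|t|>\varepsilon$, (15) shows that $\mathcal F_\varepsilon w$ contains only terms with $\nabla\chi$, and these are bounded in $L^2$. On $|t|<\varepsilon$, its norm is at most $C\kappa(\kappa\varepsilon)^{1/2}=C$. Lemma 9 applies with $\delta_\varepsilon=1/\kappa$.

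### 6.2 Common construction for $k_0>0$

Put $\xi_0=k_0e_1$ and $\Pi_l=-i\varepsilon\partial_{z_l}$, and define
$$\mathcal L_\varepsilon=-i\alpha_\nu\partial_s+Q(y(z),s)+\sum_{l<n}\alpha_{\mathbf e^l(z)}\Pi_l.$$
It suffices to find, for all small $\varepsilon$, a function $g(z,s)\in H^1$ supported in a small fixed ball in $z$, such that
$$\begin{gathered}\|g(\cdot,s)\|+\sum_l\|\Pi_lg(\cdot,s)\|\le Ce^{-k_0|s|/2},\\ \|\mathcal L_\varepsilon g\|\le C\varepsilon,\qquad\int_{-1}^1\|g(\cdot,s)\|^2ds\ge c.\end{gathered} \tag{16}$$
Indeed, put $v_\varepsilon=\varepsilon^{-1/2}\chi(t)g(z,t/\varepsilon)$, with a fixed cutoff $\chi$ equal to $1$ near $0$. By (6),
$$|H_\varepsilon v_\varepsilon|\le C\varepsilon^{-1/2}\Big(\varepsilon^{-1}|\mathcal L_\varepsilon g|+|s|\sum_l|\Pi_lg|+|g|\Big)\Big|_{s=t/\varepsilon}.$$
So Lemma 9 applies with $\delta_\varepsilon=\varepsilon$.

For $(z,\xi)$ near $(0,\xi_0)$, write $y=y(z)$ and $\xi^\sharp=\sum\xi_l\mathbf e^l(z)=k\omega$. Let $h(s)$ be smooth, with $h=0$ for $s\le1$ and $h=1$ for $s\ge2$. Define
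$$b(z,\xi;s)=(1-h(s))\,\varphi_1(y,k;s)\,\mathbf c(y,\omega)+\varphi_2(y,k;s)\,\tilde{\mathbf c}(y,\omega).$$
For $s\le-1$ we have $\varphi=(e^{k(s+1)},0)$. For $s\ge1$ we have $\varphi=(a_\sigma e^{k(s-1)},\varphi_2(1)e^{-k(s-1)})$. Therefore
$$L_{y,\xi^\sharp}b=a_\sigma(y,k)\,r,\qquad r=ih'(s)e^{k(s-1)}\alpha_\nu\mathbf c. \tag{17}$$
The functions $b$ and $r$, and all their $\xi$-derivatives, are bounded and Lipschitz in $z$, with constants $O(e^{-k_0|s|/2})$. Also $|b|\ge c>0$ for $|s|\le1$.

### 6.3 Theorem 3(c) with $k_0>0$

Since $\Theta=\pi/2$, (13) gives $a_\sigma\ge0$. By the regularity hypothesis, $a_\sigma$ is $C^{1,1}$ in $(z,k)$. Its value and its gradient vanish at the minimum $(0,k_0)$. Hence, at $\xi=\xi_0$,
$$a_\sigma r=O(|z|^2),\qquad\partial_{\xi_l}(a_\sigma r)=O(|z|).$$

Take $0\ne\gamma\in C_c^\infty(\mathbb R^{n-1})$ and $\gamma_\varepsilon(z)=\varepsilon^{-(n-1)/4}\gamma(z/\sqrt\varepsilon)$. Set
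$$g=e^{i\xi_0\cdot z/\varepsilon}\Big(b\,\gamma_\varepsilon+\sum_l\partial_{\xi_l}b\ \Pi_l\gamma_\varepsilon\Big)\Big|_{\xi=\xi_0}.$$
Differentiating (17) gives $L_{y,\xi^\sharp}\partial_{\xi_l}b+\alpha_{\mathbf e^l}b=\partial_{\xi_l}(a_\sigma r)$. Since $\|\Pi_l\gamma_\varepsilon\|=O(\varepsilon^{1/2})$ and $\|\Pi_l\Pi_{l'}\gamma_\varepsilon\|=O(\varepsilon)$, we obtain
$$\mathcal L_\varepsilon g=e^{i\xi_0\cdot z/\varepsilon}\Big(a_\sigma r\,\gamma_\varepsilon+\sum_l\partial_{\xi_l}(a_\sigma r)\,\Pi_l\gamma_\varepsilon\Big)+O_{L^2}(\varepsilon).$$
On the support of $\gamma_\varepsilon$ we have $|z|\le C\sqrt\varepsilon$, so $\|\mathcal L_\varepsilon g\|\le C\varepsilon$. The other two conditions in (16) follow from the bounds on $b$.

### 6.4 Theorem 3(b)

**Step 1: a Lipschitz branch of zeros.** Since $\Theta>\pi/2$, there are $\sigma$, $k_1>0$ and a nonempty open set $O\subset\Sigma$ on which $|\vartheta_\sigma(y,k_1)|>\pi/2$. By (13) and (14), $a_\sigma(y,\cdot)$ has a positive zero for each $y\in O$. This zero has finite order, because $a_\sigma(y,M)\ne0$.

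Let $N,j\ge1$ be integers, and let $I\subset(0,\infty)$ be a compact interval with rational endpoints. Consider the set of $y\in O$ for which

* $|\partial_k^Na_\sigma(y,\cdot)|\ge1/j$ on $I$, and
* $a_\sigma(y,\cdot)$ and $\partial_k^{N-1}a_\sigma(y,\cdot)$ have a common zero $k(y)\in I$.

These countably many sets are closed in $O$ and cover $O$. By Baire's theorem, one of them has an interior point $p$. On that set $k(y)$ is unique, and
$$|k(y)-k(y')|\le j\,\big|\partial_k^{N-1}a_\sigma(y,k(y'))\big|\le C|y-y'|.$$

Put $k_0=k(p)$, and use the notation of Section 6.2 at $p$. Split $z=(z_1,z')$ and $\xi=(\xi_1,\xi')$. Near $(z,\xi')=(0,0)$, the quadratic equation $|\xi^\sharp|^2=k(y(z))^2$ has a simple real root $\xi_1=\ell(z,\xi')$ with $\ell(0,0)=k_0$. This root and all its $\xi'$-derivatives are Lipschitz in $z$. Set
$$B_s(z,\xi')=\chi(z,\xi')\,b\big(z,(\ell,\xi');s\big),$$
where $\chi$ is smooth, has small support, and equals $1$ near $(0,0)$. Extend $\ell$ from $\operatorname{supp}\chi$ to a real, compactly supported function with the same regularity. By (17),
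$$L_{y(z),(\ell,\xi')^\sharp}B=0. \tag{18}$$

**Step 2: quantization.** Consider compactly supported symbols $F(z,\xi')$ all of whose $\xi'$-derivatives are bounded and Lipschitz in $z$. For fixed $z_1$, define an operator on $L^2(\mathbb R^{n-2})$ by
$$\operatorname{Op}(F)f(z')=\int\check F(z,v)f(z'-\varepsilon v)\,dv,\qquad\check F(z,v)=(2\pi)^{2-n}\int e^{iv\cdot\xi'}F(z,\xi')\,d\xi'.$$
For $n=2$ this is multiplication by $F(z_1)$.

Both $\check F$ and its Lipschitz constant in $z$ decay rapidly in $v$. By Minkowski's inequality, $\operatorname{Op}(F)$ and $\partial_{z_1}\operatorname{Op}(F)$ are uniformly bounded. Moreover, in operator norm,
$$\begin{gathered}\operatorname{Op}(F_1)\operatorname{Op}(F_2)=\operatorname{Op}(F_1F_2)+O(\varepsilon),\qquad\operatorname{Op}(\ell)^*=\operatorname{Op}(\ell)+O(\varepsilon),\\ \Pi_l\operatorname{Op}(F)=\operatorname{Op}(\xi_lF)+O(\varepsilon)\quad(l\ge2).\end{gathered} \tag{19}$$
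For the first two identities, write out the kernels and replace $z'\pm\varepsilon v$ by $z'$ in the first argument of $\check F_2$ or $\check\ell$. This costs $\varepsilon|v|$ times a rapidly decaying function. The third identity is the product rule.

**Step 3: the state.** Fix $\gamma\in C_c^\infty(\mathbb R^{n-2})$ of norm one, supported near $0$. For $n=2$ take $\gamma=1$. Solve the linear ODE
$$\Pi_1f=\operatorname{Op}(\ell)f,\qquad f|_{z_1=0}=\gamma$$
in $L^2(\mathbb R^{n-2})$. By the second identity in (19), $\big|\partial_{z_1}\|f\|^2\big|\le C\|f\|^2$. So $\|f(z_1)\|\le C$ for $|z_1|\le1$.

Put $g(\cdot,s)=\operatorname{Op}(B_s)f$. Write $\approx$ for equality up to $O(\varepsilon e^{-k_0|s|/2})$ in $L^2(dz')$, uniformly in $z_1$. By (19),
$$\Pi_1g\approx\operatorname{Op}(\ell B_s)f\approx\operatorname{Op}(\ell)g,\qquad\Pi_lg\approx\operatorname{Op}(\xi_lB_s)f\quad(l\ge2). \tag{20}$$
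This gives the first condition in (16). Left multiplication by functions of $(z,s)$, and differentiation in $s$, act directly on the symbol. So (18) and (20) give $\mathcal L_\varepsilon g\approx0$, which is the second condition.

Finally, let $|s|\le1$. At $z_1=0$ we have $g=B_s((0,z'),0)\gamma(z')+O(\varepsilon)$, whose norm is bounded below. By (19) and (20), $\big|\partial_{z_1}\|g\|^2_{L^2(dz')}\big|\le C$. So a lower bound persists on a fixed interval of $z_1$. This is the third condition, and Theorem 3 is proved. ∎

## 7. Proof of Theorem 5

Assume $Q\ge0$. For $Q\le0$, use $|Q|^{1/2}$ and reverse the sign of $K_\varepsilon$ below. Let $(D-E)^{-1}$ be the free resolvent, and put
$$K_\varepsilon=Q_\varepsilon^{1/2}(D-E)^{-1}Q_\varepsilon^{1/2}.$$
The free resolvent, cut off to a ball, is compact. The multipliers $Q_\varepsilon^{1/2}$ are strongly continuous in $\varepsilon>0$. So $K_\varepsilon$ is compact, self-adjoint and norm continuous in $\varepsilon$.

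If $K_\varepsilon g=-g\ne0$, then $(D-E)^{-1}Q_\varepsilon^{1/2}g$ is an eigenfunction of $H_\varepsilon$ with eigenvalue $E$. So if the theorem were false, the number of eigenvalues of $K_\varepsilon$ below $-1$ would be constant for small $\varepsilon$. We show that this number tends to infinity.

Choose $\sigma$, $p$ and $k>0$ with $|\vartheta_\sigma(p,k)|>\pi/2$. Dilate about $p$ by the factor $1/\varepsilon$, in Cartesian coordinates. Then $K_\varepsilon$ becomes $q_\varepsilon\mathcal R_\varepsilon q_\varepsilon$. Here $q_\varepsilon(x)=(\varepsilon Q_\varepsilon(\varepsilon x))^{1/2}$, and $\mathcal R_\varepsilon$ is the Fourier multiplier
$$\frac{\alpha_\xi+\varepsilon m\beta+\varepsilon E}{|\xi|^2+\varepsilon^2(m^2-E^2)}.$$
This multiplier tends to $\alpha_\xi/|\xi|^2$. It is bounded by $C/|\xi|$, which lies in $L^1+L^\infty$.

The rescaled signed distance $t(\varepsilon x)/\varepsilon$ tends to $x_n$ in $C^1_{\rm loc}$. Hence the uniformly bounded functions $q_\varepsilon$ tend to $q=Q(p,x_n)^{1/2}$ in $L^1_{\rm loc}$. For bounded, compactly supported $g_1,g_2$, it follows that
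$$\langle q_\varepsilon\mathcal R_\varepsilon q_\varepsilon g_1,g_2\rangle\to\mathfrak k(g_1,g_2):=\int|\xi|^{-2}\big\langle\alpha_\xi\widehat{qg_1},\widehat{qg_2}\big\rangle\,d\xi. \tag{21}$$

Apply the intermediate value theorem to the phase of the profiles $\mu Q$, $0\le\mu\le1$. For some $\mu\in(0,1)$, the profile $\mu Q$ has $a_\sigma(p,k)=0$. Write $L^0_\eta=-i\alpha_n\partial_s+\alpha_\eta$ for $\eta\in\mathbb R^{n-1}$. With $e_1$ chosen as in Section 6 and $\xi_0=ke_1$, there is $0\ne\phi\in H^1(\mathbb R)$ with $(L^0_{\xi_0}+\mu q^2)\phi=0$.

The function $g_0=q\phi$ is bounded and compactly supported. It is nonzero because $L^0_{\xi_0}$ is invertible, and we normalize it in $L^2$. For $\eta\ne0$, the kernel of $(L^0_\eta)^{-1}$ is
$$\tfrac12e^{-|\eta||s-s'|}\big(i\alpha_n\operatorname{sgn}(s-s')+\alpha_\eta/|\eta|\big).$$
So $F(\eta)=\langle(L^0_\eta)^{-1}qg_0,qg_0\rangle$ is bounded and continuous for $\eta\ne0$. The equation for $\phi$ gives $F(\xi_0)=-1/\mu<-1$.

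Let $\gamma\in C_c^\infty(\mathbb R^{n-1})$ have norm one, and put
$$g=R^{-(n-1)/2}\gamma(x'/R)\,e^{i\xi_0\cdot x'}g_0(x_n).$$
Then $\|g\|=1$, and for large $R$,
$$\mathfrak k(g,g)=\int|\hat\gamma(\eta)|^2F(\xi_0+\eta/R)\,d\eta<-1.$$

The form $\mathfrak k$ is invariant under translations in $x'$. By the Riemann–Lebesgue lemma, its value on two translates of $g$ tends to zero as they separate. Widely separated translates therefore span spaces of any prescribed finite dimension on which $\mathfrak k(u,u)<-\|u\|^2$ for $u\ne0$. By (21) and the min–max principle, the number of eigenvalues of $K_\varepsilon$ below $-1$ tends to infinity. ∎
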